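# The Approximability of Wireless Connectivity with Bounded Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of strongly connecting $n$ points in the plane with the fewest time slots in the SINR model, when there is ambient noise and transmission power is bounded. A network may then be forced to use *weak* links, for which the known structural bounds fail.

We show that the best approximation ratio for this problem is $(\log n)^{1/2\pm o(1)}$. A randomized polynomial-time algorithm attains the ratio $\sqrt{\log n}\cdot 2^{O(\sqrt{\log\log n})}$. No such algorithm attains $o(\sqrt{\log n/\log\log n})$, unless NP has randomized quasi-polynomial-time algorithms.

## 1 Introduction

Connectivity was the first problem to be analyzed in the worst case in the SINR model [2]. One chooses links that connect a given set of nodes, assigns them powers, and divides them among as few time slots as possible. When power is plentiful, very few slots suffice. Every planar instance can be connected in $O(\log n)$ slots [3], and also in $O(\log^*\Delta)$ slots [4], where $\Delta$ is the ratio between the largest and smallest distance.

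Real transmitters have a maximum power. A link near the limit of its range is *weak*: noise uses up almost all of its signal, so even distant transmissions can destroy it. The bounds above exclude such links. So do the inductive independence theorems of Halldórsson, Holzer, Mitra and Wattenhofer [1], who remark that both of their bounds fail otherwise. A network cannot exclude them, since a weak link may be the only way to reach some of its nodes.

With weak links, some instances need linearly many slots [4]. The meaningful question is therefore how close an efficient algorithm can come to the optimum of each instance. Is a constant factor possible? Or is the logarithmic factor of greedy covering necessary?

### 1.1 Our Contributions

The answer to both questions is no, and the truth is $(\log n)^{1/2\pm o(1)}$.

Our first result is an algorithm with ratio $\sqrt{\log n}\cdot 2^{O(\sqrt{\log\log n})}$ (Theorem 3). It makes no assumption on the positions of the nodes or on $\Delta$.

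Our second result is that it is quasi-NP-hard to distinguish point sets that can be connected in $O(1)$ slots from those that need $\Omega(\sqrt{\log n/\log\log n})$ (Theorem 4). The hard instances are plain point sets in the plane, and every pair within range may be used. To our knowledge, neither a sublogarithmic ratio nor any super-constant hardness was known for this problem.

The algorithm rests on two structural results. Theorem 1 maximizes a submodular function over sets of weak links that can share a slot, losing a factor $(\log n)^{o(1)}$. Theorem 2 compresses a schedule that meets every requirement $\Omega(\log n)$ times into one that meets each requirement once and is shorter by a factor $\Omega(\sqrt{\log n})$.

The square root arises as follows. A slot containing a weak link has few other weak links nearby. It therefore breaks into pieces of $2^{O(B)}$ links, living on $O(\log n/B)$ distance scales. Sampling the pieces with the local lemma loses a factor $B$, and each scale costs one extra slot. The two losses balance at $B=\sqrt{\log n}$.

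### 1.2 Related Work

Moscibroda and Wattenhofer [2] introduced the problem. The bounds quoted above are due to Halldórsson and Mitra [3] and to Halldórsson and Tonoyan [4]. The paper [1] obtains $O(\log n\log\log\Delta)$ slots with oblivious power.

The closest work on instance-wise guarantees is by Halldórsson, Kortsarz, Mitra and Tonoyan [5]. They give an $O(\rho\log n)$-approximation for conflict graphs of inductive independence $\rho$, and their hardness results use non-geometric conflicts. Weak links were related to uniform power in [6], and capacity with limited power was approximated in [9]. Geometric link scheduling is NP-hard [10].

Several of our tools are borrowed.

- The treatment of short links combines the sparsity of spanning trees [3], conflict graphs [7] and Kesselheim's power assignment [8].
- Lemma 1(a) is a form of signal strengthening [11], and Lemma 4 resembles the 3G inequality of potential theory.
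- Reducing planar connectivity to disjoint bundles of edges is in the spirit of [17].
- The eviction rule in Section 5.1 is the preemptive greedy method [15, 16]. Shifted grids come from [18, 22].
- The hardness proof layers copies of an instance, as Chuzhoy and Naor did for machine minimization [12]. Its set system follows the tradition of [13, 14].

### 1.3 Outline of the Paper

Section 2 gives the model. Section 3 states the structural results, and Section 4 contains the algorithm and the matching hardness. The structural results are proved in Section 5, and Section 6 lists variants. The remaining lemmas are proved in the appendices.

## 2 Model and Definitions

The input is a set $V$ of $n$ points in the Euclidean plane. A link $v$ has a sender $s_v\in V$, a receiver $r_v\in V$ and length $\ell_v$. Write $d_{wv}=|s_w-r_v|$.

The constants of the model are the path-loss exponent $\alpha>2$, the threshold $\beta\ge1$, the noise $N>0$ and the maximum power $P_{\max}$. We choose units so that $P_{\max}=\beta N=1$. A set $S$ of links is then *feasible* if there are powers $P_v\in(0,1]$ with
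$$\frac{P_v}{\ell_v^\alpha}\ \ge\ 1+\beta\sum_{w\in S\setminus\{v\}}\frac{P_w}{d_{wv}^\alpha}\qquad\text{for all }v\in S. \tag{1}$$

**Connectivity** asks for the fewest feasible sets (*slots*) whose union is a strongly connected digraph on $V$. Let $OPT$ be this number. Only pairs at distance at most 1, called *edges*, can be used. We assume that the edges connect $V$. Thus $V$ has diameter less than $n$, and $OPT\le2n$.

Logarithms are base 2, $H=\lceil\log n\rceil$, and $n$ is large. Hidden constants depend only on $\alpha$ and $\beta$. Algorithms use real arithmetic.

**Islands and bridges.** An *island* is a component of the graph of edges of length at most $3/4$. A *bridge* is an edge between different islands. The *island graph* has the islands as vertices and the bridges as edges.

**Reach.** At full power, an edge $e$ tolerates interference exactly $(\lambda_e^*)^{-\alpha}$, where
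$$\lambda^*_e=\big(\beta\ell_e^\alpha/(1-\ell_e^\alpha)\big)^{1/\alpha}.$$
Its *reach* is $\lambda_e=\min(n,\max(1,\lambda^*_e))$. Its *position* $p_e$ is one of its endpoints, fixed arbitrarily.

**Load.** For a point $p$ and a disk $u$ with center $p_u$ and radius $\lambda_u$, put
$$a(p,u)=\big(1+|p-p_u|/\lambda_u\big)^{-\alpha},\qquad a(u',u)=a(p_{u'},u).$$
For a family $U$ of disks, let
$$\operatorname{load}(U)=\max_{u\in U}\sum_{u'\in U}a(u',u),\qquad \operatorname{out}(U)=\sup_p\sum_{u\in U}a(p,u).$$
The load includes the term $a(u,u)=1$. An edge $e$ is treated as the disk with center $p_e$ and radius $\lambda_e$. A set of edges is *quiet* if its load is at most $1+8^{-\alpha}$.

The next two lemmas are proved in Appendix A.

**Lemma 1.**

(a) *A set of edges of load at most $\kappa$ can be partitioned efficiently into $O(\kappa^2)$ quiet sets.*

(b) *A quiet set is feasible at full power, however its edges are oriented.*

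(c) *The bridges in a feasible set have load $O(1)$.*

**Lemma 2.** *The island graph is planar. In polynomial time one can find $O(\log\log n)$ slots that make every island strongly connected.*

## 3 Structural Properties

By Lemmas 1 and 2, the essential task is to connect the island graph with few quiet sets. Our first structural result chooses one quiet set.

**Theorem 1.** *Let $F$ be a monotone submodular function on sets of bridges, with $F(\emptyset)=0$ and integer values at most $n^3$. A randomized polynomial-time algorithm finds a quiet set $S$ such that $\mathbb E\,F(S)\ge F(O)/\rho$ for every quiet set $O$ of bridges, where $\rho=2^{O(\sqrt{\log\log n})}$.*

Greedy use of Theorem 1 would lose a factor $\log n$. The second result recovers the square root of that loss.

**Theorem 2.** *Let $S_1,\dots,S_t$ be quiet sets of bridges, with $t\le n^2$. Suppose we are given disjoint sets of bridges, called bundles, each of which meets $S_i$ for at least $H/5$ indices $i$. In expected polynomial time one can find*
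$$O\big(t/\sqrt{\log n}+\sqrt{\log n}\big)$$
*quiet sets whose union meets every bundle.*

## 4 Applications

### 4.1 Connectivity Approximation

**Theorem 3.** *There is a randomized polynomial-time algorithm for Connectivity that, with high probability, uses at most $\sqrt{\log n}\cdot2^{O(\sqrt{\log\log n})}\cdot OPT$ slots.*

*Proof.* The algorithm has three steps.

**Step 1: meeting every cut many times.** Maintain $n^2$ *experiments*. Each is a graph on the islands, initially without edges. Let $\Phi$ be the sum, over the experiments, of the number of components minus one. Let $F(S)$ be the decrease in $\Phi$ if $S$ were added to every experiment. This is a sum of graphic rank functions, so Theorem 1 applies.

In round $i$, obtain $S_i$ from Theorem 1. Then add $S_i$ to each experiment independently with probability $1/2$. Stop when $\Phi=0$.

By Lemma 1, the bridges of an optimal solution form $O(OPT)$ quiet sets. Their union has value $\Phi$, so one of them has value $\Omega(\Phi/OPT)$. Each round therefore multiplies $\mathbb E\,\Phi$ by at most $1-\Omega(1/(\rho\,OPT))$. With high probability we stop after $t=O(\rho\,OPT\log n)\le n^2$ rounds.

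View the coin tosses as an $n^2\times n^2$ table drawn in advance. For a fixed set of $H$ rounds, the probability that no experiment skips all of them is $(1-2^{-H})^{n^2}\le e^{-n/2}$. There are at most $n^{2H}$ such sets, so with high probability each of them is skipped by some experiment. All experiments end up connected. Hence every cut of the island graph meets $S_i$ for more than $H$ indices $i$.

**Step 2: forming bundles.** Maintain a partition of the islands into connected groups, starting with singletons. By planarity, some group has at most five neighboring groups. The cut around it meets more than $H$ of the sets, so its bridges to some one neighbor meet at least $H/5$ of them. Make these bridges a bundle, merge the two groups, and repeat.

The bundles are disjoint, and any choice of one bridge from each bundle connects the island graph.

**Step 3: compression.** Theorem 2 gives $O(\rho\,OPT\sqrt{\log n})$ quiet sets that meet all bundles. Use each of them once in each direction, by Lemma 1(b), and add the slots of Lemma 2. ∎

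### 4.2 Hardness of Approximation

**Theorem 4.** *A 3-CNF formula of size $s$ can be mapped, in deterministic time $s^{O(\log s\log\log s)}$, to a set of $n$ rational points in the plane with these properties.*

- *If the formula is satisfiable, then $OPT=O(1)$, even with all links at full power.*
- *Otherwise $OPT=\Omega(\sqrt{\log n/\log\log n})$.*

*Hence Connectivity has no polynomial-time $o(\sqrt{\log n/\log\log n})$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n\log\log n)})$. The same holds for randomized algorithms, with BPTIME in place of DTIME.*

We start from the following lemma, proved in Appendix B.

**Lemma 3.** *Let $k=\lceil\log s\rceil$. For some $m=2^{\Theta(k\log k)}$, one can construct in time $m^{O(1)}$ a set of at most $m$ sites, with weights summing to 1, and families $\mathcal E_1,\dots,\mathcal E_k$, each of at most $m$ nonempty sets of sites, such that:*

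- *if the formula is satisfiable, the sites can be colored with $1,\dots,k$ so that, for each $j$, every member of $\mathcal E_j$ contains a site of color $j$;*
- *otherwise, for each $j$, every set of sites that meets all members of $\mathcal E_j$ has weight at least $1/8$.*

*Proof of Theorem 4.* Put
$$C=\lceil m^{\alpha+2}\rceil,\qquad \Gamma=mC,\qquad B=\Gamma^k,\qquad L_j=B\,\Gamma^{k-j}\quad(0\le j\le k).$$
Number the sites by integers $x\in[0,m)$. Number the members $E$ of each $\mathcal E_j$ by integers $\iota(E)\in[0,m)$.

A *job* of *level* $j$ is a triple $(j,w,E)$, where $E\in\mathcal E_j$ and $w\in\{0,\dots,C-1\}^{j-1}$ is its *word*. There are at most $B$ jobs. The job has one *option* for each site $x\in E$, with abscissa
$$\xi=2BL_0\,x+\sum_{i=1}^{j-1}m\,w_iL_{i+1}+\iota(E)L_j .$$
Reading the last two terms in base $\Gamma$ gives three facts.

1. Options at different sites have abscissae at least $BL_0$ apart.
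2. Options of level $j$ at one site have abscissae that are distinct multiples of $L_j$.
3. An option with level $j$ and word $w$ is within horizontal distance $mL_j$ of every option at the same site whose word extends $w$.

**The point set.** Number the jobs $i=0,1,\dots$ and put $W=2BmL_0$. Place points at spacing $1/2$ along the following segments:

- a *ground row* $[-2,W]\times\{5i\}$ for each job $i$;
- a *job row* $[0,W]\times\{5i+2\}$ for each job $i$;
- a vertical segment at abscissa $-2$ that joins the ground rows.

For each level $j$, choose a rational $\ell_j\in(0.9,1)$, with $O(\log W)$ bits, for which an edge of length $\ell_j$ has $\lambda^*\in[L_j,2L_j]$. For each option of job $i$, with level $j$ and abscissa $\xi$, add the points
$$(\xi,\ 5i+\tfrac12)\qquad\text{and}\qquad(\xi,\ 5i+\tfrac12+\ell_j).$$

The lower point is within $0.6$ of the ground row, and the upper point is within $0.6$ of the job row. There is one ground island and one island per job. The bridges are exactly the options, each joining its job to the ground.

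We have $n=\Gamma^{\Theta(k)}=2^{\Theta(k^2\log k)}$, so $k=\Theta(\sqrt{\log n/\log\log n})$. Also $n\ge2L_1$, so an option of level $j$ has reach in $[L_j,2L_j]$.

**Satisfiable formulas.** The edges of length at most $0.6$ connect each island. They have reach $O(1)$, and there are $O(1)$ of them per unit square. As $\alpha>2$, their load is $O(1)$.

For each job of level $j$, take an option at a site of color $j$. The options taken at one site all have the same level, so by Fact 2 they contribute $O(1)$ to the load on each other. By Fact 1, options at other sites contribute at most $B\cdot(2L_1/(BL_0))^\alpha\le1$ in total. Lemma 1(a,b) now gives $O(1)$ slots at full power.

**Unsatisfiable formulas.** Consider any solution. It uses an option of every job. For each job, fix one such option, called *chosen*, and one slot containing it. We construct a word $w_1w_2\cdots$ one letter at a time.

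Suppose $w=w_1\cdots w_{j-1}$ is known. Let $X_j$ be the set of sites of the chosen options of the jobs $(j,w,E)$, $E\in\mathcal E_j$. It meets every member of $\mathcal E_j$, so it has weight at least $1/8$. For each $x\in X_j$, fix one of these options at $x$ and call it $e_{x,j}$.

The point set has height at most $5B\le5L_j$. By Fact 3, every option at $x$ whose word extends $w$ contributes $\Omega(m^{-\alpha})$ to the load on $e_{x,j}$. By Lemma 1(c), only $O(m^\alpha)$ such chosen options share its slot. Over all sites these are $O(m^{\alpha+1})<C$ options. If $j<k$, let $w_j$ differ from the $j$-th letter of each of their words that has one.

This choice ensures that $e_{x,j}$ and $e_{x,j'}$ are in different slots whenever $j<j'$. By averaging, some site lies in at least $k/8$ of the sets $X_j$. Thus the solution has at least $k/8$ slots. ∎

## 5 Proofs of the Structural Results

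Both proofs use the next two lemmas.

**Lemma 4.** *Let $v$ be a disk, and let $U$ be a family of disks of radius at most $\lambda_v$. For every point $p$,*
$$\sum_{u\in U}a(p,u)\,a(u,v)\le2^{\alpha+1}\operatorname{out}(U)\,a(p,v).$$

*Proof.* Put $x=\lambda_u+|p-p_u|$, $y=\lambda_v+|p_u-p_v|$ and $z=\lambda_v+|p-p_v|$, so that $z\le x+y$.

If $y\ge z/2$, then $a(u,v)\le2^\alpha a(p,v)$. Otherwise $x\ge z/2$, and
$$a(p,u)a(u,v)=\Big(\frac{\lambda_u\lambda_v}{xy}\Big)^\alpha\le2^\alpha a(p,v)\Big(\frac{\lambda_u}{y}\Big)^\alpha\le2^\alpha a(p,v)\,a(v,u).$$
In both cases the term is at most $2^\alpha a(p,v)\,(a(p,u)+a(v,u))$. Sum over $u$. ∎

**Lemma 5.** *Suppose $\operatorname{load}(U)\le W$, $\operatorname{out}(U)\le\Lambda$ and $\gamma:=\theta/(2^{\alpha+1}\Lambda)\ge2$. Then $U$ can be partitioned efficiently into $O(1+\log W/\log\gamma)$ families of load at most $2\theta$.*

*Proof.* Order the disks by radius, breaking ties arbitrarily. Put $U_0=U$, and define
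$$\phi_j(v)=\sum_{u\in U_j,\ u\prec v}a(u,v),\qquad U_{j+1}=\{v\in U_j:\phi_j(v)>\theta\}.$$
By Lemma 4,
$$\theta\,\phi_{j+1}(v)\le\sum_{u\in U_{j+1},\ u\prec v}\phi_j(u)\,a(u,v)\le2^{\alpha+1}\Lambda\,\phi_j(v).$$
Hence $\phi_j\le W\gamma^{-j}$, which bounds the number of nonempty sets $U_j$.

Within $U_j\setminus U_{j+1}$, the disks preceding $v$ contribute at most $\theta$ to the load on $v$. The others satisfy $a(u,v)\le a(v,u)$, so they contribute at most $\Lambda\le\theta$. ∎

For $Z\ge1$, a subscript $Z$ on $a$, load or out means that all radii are multiplied by $Z$. Note that $a\le a_Z\le Z^\alpha a$.

Suppose each edge $e\in S$ has at most $\mu$ members of $S$ positioned within distance $\lambda_e$ of $p_e$. A square of side $2^{i-1}$ then holds at most $\mu$ members with reach in $[2^i,2^{i+1})$. Summing over a grid of such squares, and over the $O(H)$ values of $i$, gives
$$\operatorname{out}_Z(S)=O(\mu HZ^2). \tag{2}$$
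Quiet sets have $\mu=1$.

### 5.1 Proof of Theorem 1

We relax quietness to a recursive condition on a random grid, optimize under that condition, and split the result into few quiet sets.

Put $K=2^{\sqrt{\log H}}$ and $\varepsilon=1/K$, and note that $\log H\le K$. We aim for $\rho=K^{O(1)}$.

Let $M_0=1$ and $M_k=2M_{k-1}^{1+\varepsilon}$. Let $D$ be least with $M_D\ge n^2$. Since $\log M_k=K((1+\varepsilon)^k-1)$, we have $D=O(K^2)$. Let $L$ be the least power of two that is at least $8nM_D$.

Take nested square grids of sides $1,2,4,\dots,L$, with a common uniformly random shift. A bridge $e$ is *padded* if both of the following hold.

- The set $V$ lies in one square of side $L$, called the *root*.
- For each integer $j\ge0$, the disk of radius $2^j\lambda_e$ about $p_e$ is not cut by any of the grids of side at least $32K\,2^{(1+\varepsilon)j}\lambda_e$.

The first condition fails with probability at most $1/4$, and in that case we return $\emptyset$. The second fails with probability at most $\sum_j2^{-\varepsilon j}/(8K)\le1/4$. By submodularity, the padded part of any set $O$ has expected value at least $F(O)/2$. Discard all other bridges.

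For a grid square $R$, an *$(R,k,\kappa)$-layout* is a set of bridges positioned in $R$, each of reach at most $\operatorname{side}(R)/M_k^{1/\alpha}$, such that:

- if $k=0$, it has at most one member;
- if $k\ge1$, it has at most $\kappa M_k$ members and is a union of $(R',k-1,\kappa)$-layouts over pairwise disjoint grid squares $R'\subseteq R$.

Every subset of a layout is a layout.

**Claim 1.** *Every quiet set $O$ is a $(\text{root},D,1)$-layout.*

*Proof.* Call $R$ *$k$-tight* if it holds at most $M_k$ members of $O$, and either it is the root or its parent holds more than $M_k$. The root is $D$-tight. We show by induction on $k\le D$ that the members in a $k$-tight square $R$ form an $(R,k,1)$-layout.

The bound on the reach is clear for the root. Otherwise, let $r$ be the side of $R$. A member $e$ in $R$ has at least $M_k/2$ other members within distance $3r$. Quietness gives $(M_k/2)(1+3r/\lambda_e)^{-\alpha}\le8^{-\alpha}$, and so $r/\lambda_e\ge M_k^{1/\alpha}$.

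A unit square holds at most one member. So for $k\ge1$, the maximal subsquares of $R$ holding at most $M_{k-1}$ members partition $R$. They are $(k-1)$-tight. ∎

Put $\delta=1/(4D)$ and $\kappa=2/\delta$. Write $F(X\mid U)=F(X\cup U)-F(U)$.

**Claim 2.** *In polynomial time one can find a $(\text{root},D,\kappa)$-layout $X$ such that $F(O)=O(D^2)\,F(X)$ for every $(\text{root},D,1)$-layout $O$.*

*Proof.* We define a procedure $\mathrm{Find}(R,k,E,U,\pi)$, where $E$ and $U$ are sets of bridges and $\pi\ge0$ is a price. It returns an ordered $(R,k,\kappa)$-layout $X\subseteq E$ with two properties. First, each member has marginal value at least $\pi$ over $U$ and its predecessors. Second, every $(R,k,1)$-layout $O\subseteq E$ satisfies
$$(1-2k\delta)\,F(O\mid U)\le\rho_k\,F(X\mid U)+\pi|O|, \tag{3}$$
where $\rho_0=1$ and $\rho_k=(1+\delta)\rho_{k-1}+1+1/\delta$. Since $\rho_D=O(D^2)$, the claim follows by taking $U=\emptyset$ and $\pi=0$ at the root.

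The procedure first removes from $E$ all bridges that lie outside $R$ or have reach above $\operatorname{side}(R)/M_k^{1/\alpha}$. If $k=0$, it returns a bridge of largest marginal value, provided this value is at least $\pi$, and otherwise returns $\emptyset$.

If $k\ge1$, it makes the following pass for each power of two $G\in[1,2n^3]$ and returns the best outcome.

1. Set $\pi'=\max(\pi,\delta G/M_k)$ and $A=\emptyset$. Initially no square is *held*.
2. Visit the squares $R'\subseteq R$ that contain a bridge of $E$, in order of increasing side. Compute $X_{R'}=\mathrm{Find}(R',k-1,E,U\cup A,\pi')$ and $g(R')=F(X_{R'}\mid U\cup A)$.
3. During this visit, test whether $g(R')$ is at least $1+\delta$ times the total $g$-value of the held squares inside $R'$. If so, release those squares, hold $R'$, and add $X_{R'}$ to $A$.
4. At the end, concatenate the sets $X_{R'}$ of the held squares in the order they were added. Keep the first $\lfloor\kappa M_k\rfloor$ members.

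Held squares are disjoint, so the outcome is a layout. By submodularity, all its marginal values are at least $\pi'$.

To prove (3), assume $F(O\mid U)\ge1$ and consider the pass with $F(O\mid U)\le G<2F(O\mid U)$. If line 4 drops any member, the outcome has value at least $\lfloor\kappa M_k\rfloor\,\delta G/M_k\ge G$, and we are done. Otherwise its value is at least $T$, the final total $g$-value of the held squares.

Each time a square $R'$ is taken, the held total rises by at least $g(R')\,\delta/(1+\delta)$. Thus the final set $A$ satisfies $F(A\mid U)\le(1+1/\delta)T$.

Let $T(R')$ be the total held inside $R'$ just after its visit. Then $g(R')\le(1+\delta)T(R')$, and $T(R')$ is at least the sum of the corresponding totals of its children. So $\sum g(R')\le(1+\delta)T$ for any family of disjoint squares.

Now split $O$ into its $(R',k-1,1)$-layouts $O_{R'}$. We have $F(O\mid U)\le F(A\mid U)+\sum F(O_{R'}\mid U\cup A)$. Induction and submodularity give
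$$(1-2(k-1)\delta)\,F(O\mid U)\le(1+1/\delta)T+\rho_{k-1}(1+\delta)T+\pi'|O|.$$
Finally, $\pi'|O|\le\pi|O|+\delta G\le\pi|O|+2\delta F(O\mid U)$. This proves (3).

A recursive call is determined by a bridge in its square and by the sides and guesses along the recursion. There are therefore at most $n^2H^{O(D)}=n^{2+o(1)}$ calls. ∎

**Claim 3.** *Let $X$ be a $(\text{root},D,\kappa)$-layout, $e\in X$ and $c\ge1$. At most $K^{O(1)}c^{\alpha+3\alpha\varepsilon}$ members of $X$ lie within distance $c\lambda_e$ of $p_e$.*

*Proof.* Put $j=\lceil\log c\rceil$ and $y=32K\,2^{(1+\varepsilon)j}$. If $M_D<y^\alpha$, then $|X|\le n^2<y^\alpha$, which suffices.

Otherwise, let $k\ge1$ be least with $M_k\ge y^\alpha$. In the recursive decomposition of $X$, the bridge $e$ belongs to an $(R,k,\kappa)$-layout, which consists of all members of $X$ in $R$. The side of $R$ is at least $y\lambda_e$. As $e$ is padded, $R$ contains the disk in question. The count is thus at most $\kappa M_k\le2\kappa\,y^{\alpha(1+\varepsilon)}$. ∎

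**Claim 4.** *Such a layout $X$ can be partitioned efficiently into $K^{O(1)}$ quiet sets.*

*Proof.* Claim 3 with $c=1$ shows that (2) applies with $\mu=K^{O(1)}\le H$. Put $Z_*=H^{6/(\alpha-2)}$. We maintain a partition in which every part has $\operatorname{load}_Z\le2Z^\alpha$, while lowering $Z$ from $n$ to $Z_*$. For $Z=n$ the trivial partition works.

Let $Z'=\max(Z^\varepsilon,Z_*)$, and consider a member $e$ of a part.

- Members $e'$ of that part beyond distance $Z\lambda_e$ satisfy $a_{Z'}(e',e)\le(2Z'/Z)^\alpha a_Z(e',e)$. Their total is $O(Z'^\alpha)$.
- Group the nearer members by distance, in powers of two. By Claim 3, their total is at most $O(H)\,K^{O(1)}Z^{3\alpha\varepsilon}Z'^\alpha=Z'^{O(1)}$.

So the part has $\operatorname{load}_{Z'}=Z'^{O(1)}$, while $\operatorname{out}_{Z'}=O(H^2Z'^2)$ by (2). Apply Lemma 5 with $\theta=Z'^\alpha$, for which $\gamma\ge Z'^{(\alpha-2)/2}$. It splits the part into $O(1)$ parts with $\operatorname{load}_{Z'}\le2Z'^\alpha$.

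We reach $Z_*$ after $O(\log H/\log K)=O(\sqrt{\log H})$ rounds. There are then $K^{O(1)}$ parts, each of load $H^{O(1)}$.

Next we bound $\operatorname{out}(X)$. For a point $p$ and $c\ge1$, count the members $e$ with $|p-p_e|\le c\lambda_e$. The count is at most $K^{O(1)}c^{\alpha+3\alpha\varepsilon}$, by Claim 3 applied to the one of largest reach. It is also at most $K^{O(1)}Hc^2$, by (2). Summing over powers of two $c$,
$$\operatorname{out}(X)\le K^{O(1)}\sum_c\min\big(c^{3\alpha\varepsilon},\ Hc^{2-\alpha}\big)=K^{O(1)}.$$
Here we use the first bound for $c\le H^{1/(\alpha-2)}$, together with $H^\varepsilon\le2$, and the second bound for larger $c$.

Lemma 5 with $\gamma=2$ now splits each part into $O(\log H)$ parts of load $K^{O(1)}$. Lemma 1(a) finishes the proof. ∎

By subadditivity, one of these quiet sets has value at least $F(X)/K^{O(1)}$. Together with Claims 1 and 2, this proves Theorem 1. ∎

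### 5.2 Proof of Theorem 2

Put $\sigma=(\alpha-2)/3$ and $Z=2^{\sqrt{\log n}}$. Let $Y$ be the largest power of two with $Y^\alpha\le Z^\sigma$. We use only squares whose sides are powers of $Y$ between $1$ and $YZn$. There are $\nu=O(\sqrt{\log n})$ such sides. For a bridge $e$, let $z_e$ be the least of them that is at least $Z\lambda_e$.

**Preparation.** Let $L$ be a power of two that is at least $YZn$. Consider the three systems of nested grids with origins $(iL/3,iL/3)$, for $i=0,1,2$.

For each side $z$, the lines of the three systems are offset by $z/3$. A coordinate of $p_e$ is therefore closer than $z_e/6$ to the lines of spacing $z_e$ in at most one system. So in some system, $p_e$ is at distance at least $z_e/6$ from the boundary of the square of side $z_e$ that contains it. Assign $e$ to that system, and call this square $Q_e$.

Regard occurrences of a bridge in different sets $S_i$ as distinct. For each bundle, keep $h=\lceil H/15\rceil$ occurrences that lie in different sets and are assigned to the same system. Discard all other occurrences. We treat the three systems separately, so fix one.

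Each $S_i$ has $\operatorname{load}_Z\le2Z^\alpha$, and $\operatorname{out}_Z=O(HZ^2)$ by (2). Lemma 5 with $\theta=Z^{2+\sigma}$ splits it into $O(1)$ parts. We thus have $O(t)$ quiet sets, each with $\operatorname{load}_Z\le2Z^{2+\sigma}$.

**Atoms.** For each of these sets $S$, its *roots* are the maximal squares among $\{Q_e:e\in S\}$. They are pairwise disjoint. An *atom* consists of the members of $S$ positioned in one root.

If the root is $Q_e$, all members of the atom are within distance $2YZ\lambda_e$ of $p_e$. The bound on $\operatorname{load}_Z$ shows that the atom has size
$$O(Y^\alpha Z^{2+\sigma})=O(Z^{\alpha-\sigma}). \tag{4}$$
The $h$ occurrences kept for a bundle lie in $h$ different atoms.

**Sampling.** Let $t_Q$ be the number of atoms with root $Q$, and put $q=\lceil\sqrt{\log n}/(15\alpha)\rceil$. Divide these atoms into $n_Q=\lceil t_Q/q\rceil$ blocks of size at most $q$. Select one atom from each block, uniformly and independently.

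A bundle is missed with probability at most $e^{-h/q}\le Z^{-1.4\alpha}$. By (4), this event shares a block with the events of only $O(hqZ^\alpha)$ other bundles.

We use the theorem of Moser and Tardos [19]. Suppose events determined by independent variables each have probability at most $p$, each shares variables with at most $d$ others, and $ep(d+1)\le1$. Then an outcome avoiding all of them can be found in expected polynomial time. The condition holds here, so we obtain a selection that meets every bundle.

**Scheduling.** A *node* is a square of our system that contains the position of a bridge. We treat a node as a disk with the same center and with radius equal to its side. The family of all nodes has $\operatorname{out}=O(\nu)$.

Process the nodes by increasing side. Let $\tau^-(Q)$ be the least integer $\tau\ge0$ such that

(i) $\tau\ge\tau^+(Q')$ for all nodes $Q'\subsetneq Q$, and

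(ii) the nodes $Q'$ of smaller side with $\tau^+(Q')>\tau$ satisfy $\sum a(Q',Q)\le Z^\sigma$.

Put $\tau^+(Q)=\tau^-(Q)+n_Q$. Assign the selected atoms with root $Q$ to the times $\tau^-(Q)+1,\dots,\tau^+(Q)$, one per time.

**Claim 5.** *The bridges assigned to any one time $\tau$ have load $O(1)$.*

*Proof.* By (i), the roots active at time $\tau$ are disjoint. Let $e$ belong to the active atom with root $Q$. Then $Q_e\subseteq Q$, so $\tau>\tau^-(Q)\ge\tau^-(Q_e)$. The atom of $e$ is quiet and contributes $O(1)$.

Any other active root $Q'$ is disjoint from $Q_e$. Its distance $d$ from $p_e$ is therefore at least $z_e/6$. By (4) and $z_e\ge Z\lambda_e$, its atom contributes
$$O(Z^{\alpha-\sigma})\,(\lambda_e/d)^\alpha=O(Z^{-\sigma})\,(z_e/d)^\alpha .$$

If $Q'$ is smaller than $Q_e$, then $(z_e/d)^\alpha=O(a(Q',Q_e))$ and $\tau^+(Q')>\tau^-(Q_e)$. By (ii), such roots contribute $O(1)$ in total.

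For each side that is at least $z_e$, the terms $(z_e/d)^\alpha$ sum to $O(1)$. These roots contribute $O(\nu Z^{-\sigma})=O(1)$. ∎

**Claim 6.** *Every node $Q$ has $\tau^+(Q)=O(\nu+t/q)$.*

*Proof.* Start a random walk at $Q$. At a node $X$, proceed as follows.

- If $\tau^-(X)=0$, stop.
- Otherwise, if $\tau^-(X)=\tau^+(X')$ for some node $X'\subsetneq X$, *descend* to $X'$.
- Otherwise $\tau^-(X)-1$ violates (ii). So the smaller nodes $X'$ with $\tau^+(X')\ge\tau^-(X)$ satisfy $\sum a(X',X)>Z^\sigma$. *Jump* to one of them, with probability proportional to $a(X',X)$.

Sides decrease along the walk, and every step has $\tau^+(X)\le n_X+\tau^+(X')$. Summing over the visited nodes,
$$\tau^+(Q)\le\sum n_X\le\nu+\frac1q\sum t_X .$$
It suffices to show that, for each of the $O(t)$ sets $S$, the expected number of roots of $S$ visited is $O(1)$.

Define $\psi(X)=\sum_{e'\in S}a(p_{e'},X)$. We need three estimates.

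- If $Q_e$ is a root of $S$, then $\psi(Q_e)=O((z_e/\lambda_e)^\alpha)\operatorname{load}(S)=O(Z^{\alpha+\sigma})$.
- If $X'\subseteq X$, then $\psi(X')=O(\psi(X))$. So a whole run of descents raises $\psi$ by at most a constant factor.
- After a jump from $X$, the expected value of $\psi$ is at most $Z^{-\sigma}\sum_{X'}\psi(X')\,a(X',X)$, summed over smaller nodes. By Lemma 4 this is $O(\nu Z^{-\sigma})\,\psi(X)$.

Condition on the walk up to its first visit to a root of $S$. Let $\psi_k$ be the value of $\psi$ just after the $k$-th subsequent jump, or 0 if there is no such jump. The estimates give
$$\mathbb E\,\psi_k=O\big(Z^{\alpha+\sigma-k\sigma/2}\big).$$

The roots of $S$ are disjoint, so a run of descents visits at most one of them. The run that begins with the $k$-th jump can do so only if its first node contains a member of $S$. In that case $\psi_k\ge2^{-\alpha}$. By Markov's inequality, the expected number of further visits is at most
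$$\sum_{k\ge1}\min\big(1,\ O(Z^{\alpha+\sigma-k\sigma/2})\big)=O(1).$$
∎

By Claim 5 and Lemma 1(a), each time yields $O(1)$ quiet sets. By Claim 6, there are $O(\sqrt{\log n}+t/\sqrt{\log n})$ times. This proves Theorem 2. ∎

## 6 Further Applications

**Aggregation.** The algorithm schedules every chosen edge in both directions. Its analysis, like the lower bound in Theorem 4, uses only that a solution connects $V$ when directions are ignored. Both theorems therefore hold for the least number of slots into which a spanning tree directed toward a given sink can be partitioned.

**Unreliable long links.** As in [5], some pairs within range may be unusable. Theorem 3 still holds if any set of bridges is forbidden, provided that a solution exists, because the island graph remains planar.

**Uniform power.** The satisfiable instances of Theorem 4 use only full power, while the lower bound allows all powers up to the maximum. The hardness therefore also holds without power control.

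## Appendix A. Missing Proofs from Section 2

*Proof of Lemma 1.* (a) Take the edges in any order. Put each into the first class whose current members contribute at most $8^{-\alpha}/2$ to its load. This creates $O(\kappa)$ classes. Repeat inside each class, in the reverse order.

(b) Let $e\ne e'$ belong to a quiet set, and put $d=|p_e-p_{e'}|$. Then $d\ge7\lambda_e\ge7$, so $d_{e'e}\ge d-2\ge(\lambda_e+d)/2$. The interference at $e$ is therefore at most $2^\alpha8^{-\alpha}\lambda_e^{-\alpha}$. If $\lambda_e<n$, then $\lambda_e\ge\lambda_e^*$, and $e$ tolerates this. If $\lambda_e=n$, then $e$ is alone in the set, since $d<n$.

(c) By (1), every bridge uses power at least $(3/4)^\alpha$. Also $d_{e'e}\le d+2\le2(\lambda_e+d)$. The interference at a bridge $e$ is at most $(\lambda_e^*)^{-\alpha}$, and $\lambda_e\le\frac43\lambda_e^*$ because $\lambda_e^*\ge3/4$. Hence $\sum_{e'\ne e}a(e',e)\le(32/9)^\alpha$. ∎

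*Proof of Lemma 2.* Fix a minimum spanning tree of $V$. Its edges of length at most $3/4$ form a forest $T$ that spans each island.

**Planarity.** The Gabriel graph joins two points if the closed disk having them as a diameter contains no other point. It is planar and contains $T$.

Let $xy$ be a shortest bridge between two given islands, and suppose another point $z$ lies in its disk. Then $|xz|^2+|zy|^2\le1$. So $z$ is within $1/\sqrt2<3/4$ of $x$ or of $y$, and it gives a shorter bridge between the same islands. This is impossible, so $xy$ is a Gabriel edge. Up to parallel edges, the island graph is thus a minor of the Gabriel graph.

**Sparsity.** Only $O(1)$ edges of $T$ of length at least $r$ have an endpoint in a given disk of radius $r$. Otherwise two of them, $xy$ and $x'y'$ with $|xy|\ge|x'y'|$, would have $|xx'|\le r/10$ and directions within $1/10$ radian. Then $xx'$ and $yy'$ are both shorter than $xy$, and one of them could replace it in the tree.

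**Coloring.** Order $T$ by length. Let $d(u,v)$ be the least distance between endpoints of $u$ and $v$. Number the nonempty length classes $[2^i,2^{i+1})$ consecutively. For $u\prec v$, let $g\le n$ be one plus the difference of their class numbers. Say that $u$ and $v$ *conflict* if
$$d(u,v)\le C\,g^{2/(\alpha-2)}\ell_u,$$
where $C$ is a large constant.

Fix $u$ and $G\ge2$. The conflicting edges $v\succ u$ with $G\le g<G^2$ have length at least $2^{G-2}\ell_u$ and lie within distance $CG^{4/(\alpha-2)}\ell_u$ of $u$. By sparsity there are $O(1)$ of them, and the same holds for $g=1$. So $u$ conflicts with $O(\log\log n)$ later edges. Greedy coloring from the longest edge down uses $O(\log\log n)$ colors.

Within one color, sparsity shows that each value of $g$ contributes $O(C^{2-\alpha}g^{-2})$ to each of the sums below. So for any constant $\eta>0$, a large enough $C$ ensures
$$\sum_{v:\,v\succ u}\Big(\frac{\ell_u}{d(u,v)}\Big)^\alpha\le\eta\quad\text{for all }u,\qquad\sum_{u:\,u\prec v}\Big(\frac{\ell_u}{d(u,v)}\Big)^\alpha\le\eta\quad\text{for all }v. \tag{5}$$

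**Powers.** Orient a color class arbitrarily. Let $I_v^+$ and $I_v^-$ be the interference at $v$ from later and from earlier links. From the longest link down, set
$$P_v=\tfrac32\,\ell_v^\alpha\,(1+\beta I_v^+).$$
By induction and (5), $P_v\le\frac{27}{32}+\frac32\beta\eta\le1$.

If $u\prec v$ and $u\prec w$, then $d_{wv}\le d_{wu}+\ell_u+d_{uv}\le3\max(d_{wu},d_{uv})$. By (5),
$$\sum_{u\prec v,w}\Big(\frac{\ell_u}{d_{uv}\,d_{wu}}\Big)^\alpha\le\frac{2\cdot3^\alpha\eta}{d_{wv}^\alpha}.$$
This includes the case $w=v$. Substituting the definition of $P_u$ into $I_v^-$ gives
$$I_v^-\le\tfrac32\eta+3^{\alpha+1}\beta\eta\,\big(I_v^-+I_v^++P_v/\ell_v^\alpha\big).$$
For small $\eta$ this yields $\beta I_v^-\le\frac12(1+\beta I_v^+)$, and (1) follows. Use each color class once in each direction. ∎

## Appendix B. Missing Proof from Section 4

*Proof of Lemma 3.* We use the standard consequence of the PCP theorem [20] and parallel repetition [21]. In time $s^{O(\log k)}$, the formula can be turned into a bipartite graph, an alphabet $\Sigma$ of size $k^{O(1)}$, and a nonempty set of allowed label pairs for each edge. If the formula is satisfiable, some labeling satisfies every edge. Otherwise no labeling satisfies more than a $k^{-3}$ fraction of the edges.

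**A code.** Put $r=\lceil\log|\Sigma|\rceil=O(\log k)$. Call $W\subseteq[r]\times\mathbb Z_k$ *small* if $|W|\le rk/2$. We choose functions $c_a:[r]\to\mathbb Z_k$, for $a\in\Sigma$, so that each small set contains the graph of $c_a$ for at most $rk+2$ labels $a$.

By the AM–GM inequality, the graph of a random function lies in a given small set with probability at most $2^{-r}\le1/|\Sigma|$. Consider the potential
$$\sum_{W\text{ small}}2^{\#\{a\,:\ \text{the graph of }c_a\text{ lies in }W\}}.$$
It starts at no more than $2^{rk}$. Choosing the functions one at a time by exhaustive search, we can ensure that each multiplies it by at most $1+1/|\Sigma|$. It ends below $2^{rk+2}$, as required.

**The set system.** The sites are the triples $(v,i,y)$, where $v$ is a vertex, $i\in[r]$ and $y\in\mathbb Z_k$. Give each vertex a weight proportional to its degree, and divide it equally among its sites. Identify the colors with $\mathbb Z_k$, and put
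$$T(v,a,j)=\{(v,i,c_a(i)+j):i\in[r]\}.$$
For each edge $uv$, the family $\mathcal E_j$ contains every set of sites of $u$ and $v$ that meets $T(u,a,j)\cup T(v,b,j)$ for all allowed pairs $(a,b)$. The size and the running time are $s^{O(\log k)}2^{O(rk)}=2^{O(k\log k)}$.

**Satisfiable formulas.** Given a satisfying labeling $(a_v)$, give the sites of $T(v,a_v,j)$ color $j$. Every member of $\mathcal E_j$ then contains a site of color $j$.

**Unsatisfiable formulas.** Let $X$ meet every member of $\mathcal E_j$. For an edge $uv$, the sites of $u$ and $v$ outside $X$ do not form a member of $\mathcal E_j$. So some allowed pair $(a,b)$ has $T(u,a,j)\cup T(v,b,j)\subseteq X$.

Call $v$ *light* if $X$ contains at most half of its sites. By the choice of the code, a light vertex has at most $rk+2$ labels $a$ with $T(v,a,j)\subseteq X$. Give it one of these at random. Each edge between light vertices is satisfied with probability at least $(rk+2)^{-2}>2k^{-3}$.

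Hence fewer than half of the edges join two light vertices. The other vertices therefore have weight at least $1/4$, and $X$ has weight at least $1/8$. ∎
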